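\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}
\newtheorem{SubLemma}{SubLemma}[Lemma]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\nub}{\nu^{\mathbf b}}

\begin{document}

\title{Polynomial Invariants are Uniformly Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan proved that the maximum $M(n)$ of a Vassiliev invariant of type $m$ on knots with at most $n$ crossings is $O(n^m)$, with a constant depending on the invariant. We show that $M(n)\le (Cn/N)^mM(N)$ whenever $n\ge N\ge 20m^2$, where $C$ is an absolute constant, and in this range we determine $M(n)$ for every invariant up to a factor $C^m$. The exponential factor cannot be dropped, and for links the range is optimal up to the value $20$. We also show that the Kontsevich integrals of all links converge in one fixed disc.
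\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a Vassiliev invariant of type $m\ge1$ of knots, or of oriented links with a given number of numbered components. Its values lie in a normed space, which we may assume is complex. Write $M_V(n)$ for the maximum of $|V(K)|$ over links $K$ having a projection with at most $n$ crossings.

Let $Z=\sum_jZ_j$ be the Kontsevich integral, normalized to be $1$ on unlinks. Its values are combinations of chord diagrams modulo the four-term and one-term relations. By Kontsevich's theorem \cite{Ko,BN1,CDM} there are unique weight systems $W_j$ of degree $j$ with
\[ V=\sum_{j=0}^m W_j\circ Z_j . \]
Put $\|W_j\|=\max_D|W_j(D)|$, where $D$ runs over chord diagrams. For a homogeneous combination $a$ of diagrams, let $\|a\|$ be the minimum of $\sum|c_D|$ over all ways of writing $a=\sum c_DD$ modulo the relations. Thus $|W_j(a)|\le\|W_j\|\,\|a\|$.

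Throughout, $C$ and $c$ are positive \emph{absolute} constants, which may change from line to line. They do not depend on $V$, on $m$, or on the number of components. We prove three theorems.

\begin{theorem}\label{remez}
If $n\ge N\ge 20m^2$, then
\[ M_V(n)\le\Big(\frac{Cn}{N}\Big)^m M_V(N). \]
More generally, if $K$ is a singular link with $k\le m$ double points and at most $n$ crossings, then
\[ |V(K)|\le \frac{C^m\,k!\,M_V(N)}{N^m}\;n^{m-k}. \]
\end{theorem}

\begin{theorem}\label{twosided}
If $n\ge 20m^2$, then
\[ C^{-m}\max_{j\le m}\|W_j\|\frac{n^j}{j!}\;\le\; M_V(n)\;\le\; C^{m}\max_{j\le m}\|W_j\|\frac{n^j}{j!}. \]
\end{theorem}

\begin{theorem}\label{kontsevich}
Let $K$ have a projection with $n\ge1$ vertices, of which $k$ are double points and the rest are crossings.
\begin{enumerate}
\item For every $j\ge0$,
$\displaystyle \|Z_{k+j}(K)\|\le\frac1{j!}\prod_{i=0}^{j-1}\Big(\frac n2+Ci\sqrt n\Big)$.
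\item If $k=0$ and $0\le r\le c$, then
$\displaystyle \sum_{j\ge0}\|Z_j(K)\|\,r^j\le \exp(Crn\log 2n)$.
\item If $k=0$, then for every $j\ge1$,
$\displaystyle \|Z_j(K)\|\le C^j\Big(1+\frac{n\log 2j}{j}\Big)^j$.
\end{enumerate}
\end{theorem}

The bound $|V(K)|\le C_{V,k}\,n^{m-k}$ is the main theorem of \cite{BN2}; the case $k=0$ had been conjectured by Lin and Wang \cite{LW}. The induction in \cite{BN2} starts from a table of values of $V$ and loses a factor $\exp(O(m^2\log m))$. Polynomial growth also follows from the Gauss diagram formulas of \cite{GPV}. Stoimenow gave another proof \cite{St1} and extended it to links \cite{St2}. He also showed in \cite{St1} that a knot invariant of type $m$ is determined by its values on knots with $O(m^2)$ crossings. Theorem~\ref{remez} contains both the growth bound and this statement. It has the same form as Chebyshev's inequality for the growth of a polynomial outside an interval.

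Explicit constants have been studied for the invariants $v_2$ and $v_3$ of types $2$ and $3$; see \cite{LW,PV,Wi} and \cite[\S2.4]{Oh}. For instance, $|v_2|\le n^2/8$ by \cite{PV}. Garoufalidis and Le \cite{GL} proved that the Kontsevich integral of each link has a positive radius of convergence in a norm of the kind used here. Their radius depends on the link, whereas the one in Theorem~\ref{kontsevich}(2) does not. We know of no earlier estimate with the correct joint dependence on $m$ and $n$.

\begin{remark}\label{sharp}
In Section~\ref{secsharp} we check that these results are sharp in the following ways.
\begin{enumerate}
\item[(a)] For every large $m$, some nonzero link invariant of type $m$ vanishes on all links with at most $cm^2$ crossings. So in Theorems~\ref{remez} and~\ref{twosided}, $20m^2$ cannot be replaced by $o(m^2)$.
\item[(b)] The factor $C^m$ in Theorem~\ref{remez} cannot be replaced by $e^{o(m)}$, even for knots.
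\item[(c)] For every even $n$ there is a link with $n$ crossings and $\|Z_j\|\ge(n/2)^j/j!$ for all $j$.
\end{enumerate}
\end{remark}

\begin{remark}
Two questions remain open. We do not know whether the logarithms in Theorem~\ref{kontsevich} are needed; by part (1), the one in part (3) can be dropped when $n\ge j^2$. Also, the links in Remark~\ref{sharp}(a) have about $2m/3$ components, and we do not know whether the threshold $m^2$ can be lowered for knots.
\end{remark}

\subsection{Acknowledgement of earlier ideas}
Measuring $Z$ by an $\ell^1$ norm, one elementary tangle at a time, comes from \cite{GL}. For a fixed knot, the iterated integrals are estimated directly in \cite{FM}. SubLemma~\ref{bisect} is a form of the balanced decomposition trees of Bhatt and Leighton \cite{BL}, and Maria \cite{Ma} cuts projections along nested circles in order to compute quantum invariants. Restricting $V$ to powers of pure braids, where it becomes a polynomial, is the method of braiding sequences \cite{St1,Ei}. The proof of Remark~\ref{sharp}(a) follows Leighton's lower bound for crossing numbers of graphs \cite{Le}.

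\section{The method of proof}

Theorem~\ref{kontsevich} bounds the values of $V$ in terms of the $W_j$. Lemma~\ref{recover} below bounds the $W_j$ in terms of the values of $V$ on small links. The other two theorems follow by combining these.

For a series $a=\sum a_j$ of diagrams on any skeleton, put $\|a\|_r=\sum\|a_j\|r^j$. We write $\preceq$ for coefficientwise inequality of power series in $r$. Then $\|aa'\|_r\preceq\|a\|_r\|a'\|_r$, whether the product is stacking, disjoint union or connected sum. We use the following standard facts; see \cite{LM,BN3} and \cite[Chapters 8 and 10]{CDM}.

\begin{enumerate}
\item[(Z1)] Present $K$ as a Morse link in $\mathbb C\times\mathbb R$, with strands at positions $z_a$. Let $t_{ab}$ be a horizontal chord joining strands $a$ and $b$, with a sign $-1$ for each of the two that points down. Let $I$ be the time-ordered exponential of
\[ \frac1{2\pi i}\sum_{a<b}t_{ab}\,d\log(z_a-z_b). \]
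Then $Z(K)=\nub I$. Here $\nu^{-1}$ is the value of $I$ on the standard unknot with two maxima, and $\nub$ stands for connect-summing $b-1$ copies of $\nu$ into each component that has $b$ maxima.

\item[(Z2)] Slice a projection into elementary pieces, and bracket the strands at each level. Then $I$ is the product of the following factors. A cup or cap on a bracketed pair contributes no chords. A crossing of a bracketed pair $a,b$ contributes $\exp(\pm t_{ab}/2)$. A rebracketing $(PQ)R\leftrightarrow P(QR)$ contributes $\Phi(t_{PQ},t_{QR})^{\pm1}$, where $t_{PQ}=\sum_{a\in P,\,b\in Q}t_{ab}$ and $\Phi$ is the Knizhnik--Zamolodchikov associator.

\item[(Z3)] $\Phi$ is the exponential of a Lie series in two letters with no linear term \cite{Dr}. The coefficient in $\Phi^{\pm1}$ of a word of length $s$ has modulus at most $C^s$, by the formula for $\Phi$ in multiple zeta values (see \cite[\S2.4]{GL}).
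\end{enumerate}

By (Z2), $\nu^{-1}$ is made of a fixed number of associators. So (Z3) and the geometric series give
\begin{equation}\label{nu}
\|\nu\|_r\preceq 1+\sum_{s\ge2}(Cr)^s,\qquad\text{and hence}\qquad \|\nu\|_r\le e^r\quad(0\le r\le c).
\end{equation}

An associator on many strands can have a large norm. We therefore draw $K$ so that most of the work involves few strands.

\begin{definition}
A \emph{block} is a tangle projection in a rectangle, with all its ends on the top side. A \emph{stage} builds a block from the bottom up, starting with the empty one, by moves of four kinds:
\begin{itemize}
\item a \emph{cup}, which creates two neighboring ends;
\item a \emph{cap}, which joins two neighboring ends;
\item a \emph{vertex}, which exchanges two neighboring ends by a crossing or a double point;
\item an \emph{insertion}, which places another block, with $d\ge2$ ends, between two neighboring strands or to one side of all the strands.
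\end{itemize}
The \emph{size} $L$ of a stage is its number of moves, where an insertion is counted $d$ times. So after each move there are at most $2L$ ends. A \emph{plan} is a finite rooted tree of stages. Each stage has one child for each insertion, which builds the inserted block, and the root builds a block without ends. We write $L_R$ for the size of the stage $R$.
\end{definition}

\begin{Lemma}\label{plan}
Up to an orientation preserving homeomorphism of $S^2$, every connected projection with $n\ge1$ vertices is built by a plan with
\[ \sum_RL_R^2\le Cn\log 2n\qquad\text{and}\qquad \sum_RL_R^s\le C^sn^{s/2}\quad(s\ge3). \]
\end{Lemma}

\begin{Lemma}\label{cost}
Let $K$ be built by a plan with $n$ vertices, $k$ of them double points.
\begin{enumerate}
\item $\displaystyle \|Z(K)\|_r\preceq r^k\exp\Big(\frac{nr}2+\sum_{s\ge2}(Cr)^s\sum_RL_R^{s+1}\Big)$.
\item If $k=0$ and $0\le r\le c$, then $\displaystyle\|Z(K)\|_r\le\exp\Big(Cr\sum_RL_R^2\Big)$.
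\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{recover}
If $N\ge20m^2$ and $j\le m$, then $\|W_j\|\le C^m\,j!\,N^{-j}M_V(N)$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{kontsevich}]
Suppose first that the projection is connected. Lemmas~\ref{plan} and~\ref{cost} give part (2), and also
\[ \|Z(K)\|_r\preceq r^k\exp\Big(\frac{nr}2+\sum_{s\ge2}C^sn^{(s+1)/2}r^s\Big). \]
Both bounds extend to all projections, because $Z$ is multiplicative under split unions and the exponents are superadditive in $n$. Put $a=C_1\sqrt n$ with $C_1$ a large absolute constant. Then $C^sn^{(s+1)/2}\le na^{s-1}/(2s)$ for all $s\ge2$, so
\[ \|Z(K)\|_r\preceq r^k(1-ar)^{-n/(2a)} . \]
The binomial series gives part (1). In particular,
\begin{equation}\label{large}
\|Z_{k+j}(K)\|\le (Cn')^j/j!\qquad\text{for every } n'\ge\max(n,j^2).
\end{equation}
This proves part (3) when $n\ge j^2$. When $n<j^2$ we have $\log 2n\le2\log2j$, and we apply part (2) with $r=\min\big(c,\,j/(n\log 2n)\big)$.
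\end{proof}

\begin{proof}[Proof of Theorems~\ref{remez} and~\ref{twosided}]
The upper bound in Theorem~\ref{twosided} follows from \eqref{large}, and the lower bound is Lemma~\ref{recover}. In Theorem~\ref{remez} the projection has at most $n+k\le2n$ vertices, and $Z_j(K)=0$ for $j<k$. By \eqref{large} and Lemma~\ref{recover},
\[ |V(K)|\le\sum_{j=k}^m\|W_j\|\frac{(Cn)^{j-k}}{(j-k)!}
\le C^m\,k!\,n^{-k}M_V(N)\sum_{j=k}^m\binom jk\Big(\frac nN\Big)^j . \]
The last sum is at most $2^{m+1}(n/N)^m$.
\end{proof}

\section{Proof of Lemma 1}
\setcounter{Lemma}{1}\setcounter{SubLemma}{0}

\subsection{A reduction to SubLemmas}
Regard the projection as a connected $4$-valent graph $\Gamma\subset S^2$. The case $n=1$ is clear, so let $n\ge2$. For a set $X$ of vertices, let $\partial X$ be the set of edges with exactly one end in $X$.

\begin{SubLemma}\label{order}
The vertices of a planar graph with $p$ vertices, each of degree at most $4$, can be ordered so that every initial segment is joined to the rest by at most $C\sqrt p$ edges.
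\end{SubLemma}

\begin{SubLemma}\label{bisect}
The vertex set of $\Gamma$ can be split in two repeatedly, until only singletons remain, in at most $\lceil\log_2n\rceil$ rounds, so that every set $X$ created in round $i$ has $|\partial X|\le C\sqrt{n/2^i}$.
\end{SubLemma}

A \emph{region} is a disc with holes, together with a family of disjoint arcs that end on its boundary. We require that every hole carry at least two arc ends, and be joined to the outer circle by a chain of arcs and holes. Choosing a base point on a circle, away from the arcs, lets us regard the disc it bounds as a rectangle with all ends on top.

\begin{SubLemma}\label{peel}
Consider a region with $e$ arc ends and with a base point on its outer circle. For suitable base points on the holes, it is built by a stage of size at most $3e$ in which each hole is inserted once.
\end{SubLemma}

To deduce Lemma~\ref{plan}, we thicken the sets of SubLemma~\ref{bisect}, counting the whole vertex set as round $0$. If $X$ is a singleton, let $S(X)$ be a small disc about it. Otherwise let $S(X)$ be a regular neighborhood of the subgraph induced on $X$. Make these thinner in each round, so that if $X$ splits into $X'$ and $X''$, then $S(X')$ and $S(X'')$ are disjoint and lie in the interior of $S(X)$. If $X$ belongs to round $i$, the boundary of the surface
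\[ F(X)=S(X)\setminus\operatorname{int}\big(S(X')\cup S(X'')\big) \]
meets $\Gamma$ in at most $C\sqrt{n/2^i}$ points.

Of the boundary circles of all the $S(X)$, keep those that meet $\Gamma$. Add one small circle about a generic point of an edge, and put $\infty$ inside it. These circles cut the plane into the $n$ vertex discs, an unbounded part containing a single arc, and some discs with holes. The latter are regions, because $\Gamma$ is connected and meets each circle in a positive even number of points.

A discarded circle has all of $\Gamma$ on one side. Hence all the arcs of a region lie in one component of one $F(X)$. The regions belonging in this way to a given $X$ of round $i$ have at most $C\sqrt{n/2^i}$ arc ends in total.

A vertex disc, with any base point, is built by two cups side by side followed by a vertex on the middle two ends. Apply SubLemma~\ref{peel} to the regions from the outside in, and add one cap to the outermost stage. This gives a plan. Round $i$ creates at most $2^i$ sets, so for $s\ge2$,
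\[ \sum_RL_R^s\le 3^sn+C^s\sum_{i=0}^{\lceil\log_2n\rceil}2^i\Big(\frac n{2^i}\Big)^{s/2}. \]
Both bounds of Lemma~\ref{plan} follow. \qed

\subsection{Proofs of the SubLemmas}

\begin{proof}[Proof of SubLemma~\ref{order}]
By the separator theorem of Lipton and Tarjan \cite{LT}, one can delete at most $\sqrt{8p}$ vertices and divide the rest into two sets of size at most $2p/3$ with no edges between them. List the first set, then the second, each ordered recursively, and then the deleted vertices. Every cut has at most $4\sum_{i\ge0}\sqrt{8p(2/3)^i}$ edges.
\end{proof}

\begin{proof}[Proof of SubLemma~\ref{bisect}]
Let $|X|=p\ge2$ and $b=|\partial X|\le4p$. Weight each vertex of $X$ by the number of edges of $\partial X$ that meet it. Order $X$ by applying SubLemma~\ref{order} to the induced subgraph, and consider the $p$ cyclic intervals of length $\lfloor p/2\rfloor$. Their average weight lies in $[b/2-2,\,b/2]$, and the weights of consecutive intervals differ by at most $4$. So one of them has weight within $4$ of $b/2$.

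Split $X$ into this interval and its complement. Each part has at most $\lceil p/2\rceil$ vertices and at most $b/2+C\sqrt p$ boundary edges. Sets of round $i$ thus have at most $\lceil n/2^i\rceil$ vertices. The largest boundary $b_i$ in round $i$ satisfies $b_0=0$ and $b_{i+1}\le b_i/2+C\sqrt{n/2^i}$. Since $1/2<1/\sqrt2$, the bound follows by induction.
\end{proof}

\begin{proof}[Proof of SubLemma~\ref{peel}]
A region without holes is a non-crossing matching, and is built by one cup for each arc. If there are holes, some arc $\alpha$ joins the outer circle to a hole $H$, which has $d$ ends, say. Cut away a neighborhood of $\alpha\cup H$. This leaves a region with fewer holes and fewer arcs, on whose outer circle the end of $\alpha$ has been replaced by $d-1$ consecutive ends.

To recover the original region, insert $H$ just to the left of these ends, and join them to the last $d-1$ ends of $H$ by nested caps. The first end of $H$ is then $\alpha$, which fixes its base point. By induction we use at most $e/2$ cups and $e$ caps, and the holes have at most $e$ ends in all.
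\end{proof}

\section{Proof of Lemma 2}
\setcounter{Lemma}{2}\setcounter{SubLemma}{0}

\subsection{A reduction to SubLemmas}
Let $\cH_q$ be the completed algebra of horizontal chord diagrams on $q$ strands. It is generated by the $t_{ab}=t_{ba}$, subject to $[t_{ab},t_{cd}]=0$ and $[t_{ab},t_{ac}+t_{bc}]=0$ for distinct indices. We define its norm as before, using monomials in place of diagrams. Placing an element of $\cH_q$ on a skeleton does not increase its norm.

\begin{SubLemma}\label{assoc}
Let $P$, $Q$ and $\{y\}$ be disjoint sets of strands among $q$ strands. Then in $\cH_q$,
\[ \big\|\Phi(t_{PQ},t_{Qy})^{\pm1}\big\|_r\preceq1+|Q|\sum_{s\ge2}C^sq^{s-1}r^s . \]
\end{SubLemma}

For part (2) we use the integral itself. A \emph{movie} is a finite sequence of scenes, each beginning where the previous one ends. In an ordinary scene, finitely many distinct points move smoothly in $\mathbb C$. In a \emph{birth}, two new points move as $z_0\pm\tau\delta$ for $0<\tau\le1$, while all other points stand still at distance at least $2\delta$ from $z_0$. A \emph{death} is a birth played backwards. The \emph{length} and the \emph{energy} of a movie are
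\[ \sum_a\int|dz_a|\qquad\text{and}\qquad E=\sum_{a<b}\int|d\log(z_a-z_b)|, \]
where during a birth or death we omit from $E$ the pair that is being born or is dying. A movie that begins and ends with no points traces out a link. A change of the time parameter, which affects neither $I$ nor $E$, makes it a smooth Morse link.

\begin{SubLemma}\label{energy}
For such a link, $\|I\|_r\le e^{CrE}$ when $0\le r\le\pi$.
\end{SubLemma}

\begin{SubLemma}\label{movie}
The link built by a plan without double points is traced out by a movie with one death for each cap, and with $E\le C\sum_RL_R^2$.
\end{SubLemma}

Part (2) of Lemma~\ref{cost} follows from the last two SubLemmas, (Z1) and \eqref{nu}, since there are at most $\sum_RL_R$ caps.

For part (1) we use (Z2). Between the moves of a stage, bracket its own strands from the left, as in $((x_1x_2)x_3)\cdots$. Suppose that a block is inserted, and let $P$ be the set of strands of the stage to its left. While the block is being built, we keep it in a bracket $\Box$ of its own, placed as in $((P\,\Box)x)\cdots$. The factors arising inside $\Box$ involve only strands of $\Box$. When the block is finished and has $d$ ends, $d-1$ rebracketings of the form
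\[ P(Qy)\to(PQ)y,\qquad y\text{ a single strand}, \]
restore the left bracketing. (None is needed if $P$ is empty.) A cup or a cap needs at most one rebracketing of this form or its inverse, and a vertex needs at most two; in these cases $|Q|=1$.

So a stage of size $L$ uses at most $2L$ rebracketings, each on at most $2L$ strands, and accounts for at most $L$ copies of $\nu$. By SubLemma~\ref{assoc} and \eqref{nu}, the product of their norms is
\[ \preceq\Big(1+\sum_{s\ge2}(CLr)^s\Big)^{3L}\preceq\exp\Big(3L\sum_{s\ge2}(CLr)^s\Big). \]
Each crossing contributes a further factor of norm $\preceq e^{r/2}$. Each double point contributes $\pm(e^{t_{ab}/2}-e^{-t_{ab}/2})$, of norm $\preceq re^{r/2}$. Multiplying these bounds gives part (1). \qed

\subsection{Proofs of the SubLemmas}

\begin{proof}[Proof of SubLemma~\ref{assoc}]
The element $t_{PQ}+t_{Py}+t_{Qy}$ commutes with $t_{PQ}$ and with $t_{Qy}$. Subtracting it from the first argument changes no Lie monomial of degree at least $2$. So by (Z3),
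\[ \Phi(t_{PQ},t_{Qy})=\Phi(-t_{Py}-t_{Qy},\,t_{Qy}). \]
The two new arguments have norms at most $q$ and $|Q|$. There are $2^s$ words of length $s$, and each word occurring in $\Phi^{\pm1}-1$ contains both letters. Now use the bound on coefficients in (Z3).
\end{proof}

\begin{proof}[Proof of SubLemma~\ref{energy}]
Put $\rho=r/2\pi\le1/2$. The integral $I$ is a product over scenes and the energy is a sum, so we may consider one scene of energy $E$. An ordinary scene has norm at most $e^{\rho E}$, by taking absolute values in the iterated integrals.

In a birth, the distance from a new point to a standing point varies by a factor of at most $3$. So at every $\tau$, the sum of $|\frac d{d\tau}\log(z_a-z_b)|$ over all pairs except the new pair is at most $3E$. The new pair carries the form $d\tau/\tau$. If the lowest chord of the scene joins the new pair, the diagram vanishes by the one-term relation. If the lowest chord is any other chord and occurs at time $\tau$, the chords above it contribute at most $\tau^{-\rho}e^{3\rho E}$. The norm of the scene is therefore at most
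\[ 1+3\rho E\,e^{3\rho E}\int_0^1\tau^{-\rho}\,d\tau\le1+6\rho E\,e^{3\rho E}\le e^{9\rho E}. \]
Deaths are symmetric.
\end{proof}

\begin{proof}[Proof of SubLemma~\ref{movie}]
We work from the leaves of the plan to its root. For each stage of size $L$ we make a movie of the block that it builds. The movie begins with no points and ends with its points at $1,2,3,\dots$. It stays in the disc $|z|\le2L$, and its length is at most $\Lambda L^2$, where $\Lambda$ is an absolute constant chosen below. Put $\eta=\min(1/\Lambda,10^{-3})$.

Between moves the points sit at $1,\dots,w$, with $w\le2L$. A \emph{shift} moves all points after the $p$th one unit to the right. Its length is at most $w$. Whether or not a gap is already open after the $p$th point, its energy is at most
\[ \sum_{a\le p<b\le w}\frac1{b-a}\le w . \]
A cup is realized by two shifts and a birth with $\delta=1/2$, and a cap by the reverse. A crossing is a half turn of two points about their midpoint. Each of these moves has length and energy at most $CL$.

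Now consider the insertion, after the $p$th point, of a block with $d$ ends built by a stage of size $L'$. Note that $2\le d\le2L'$. Put $\varepsilon=\eta(d/L')^2<1$ and
\[ f_\lambda(z)=p+\tfrac{d+1}2+\lambda\big(z-\tfrac{d+1}2\big). \]
We proceed in three steps.

\emph{Step 1.} Shift $d$ times. The length and energy are at most $2dL$.

\emph{Step 2.} Play the image under $f_\varepsilon$ of the movie of the child, while the old points stand still. This image stays within $4\varepsilon L'\le d/100$ of $p+\frac{d+1}2$. So it stays at distance at least $d/4$ from the old points, and its births and deaths remain admissible. Its length is at most $\varepsilon\Lambda L'^2\le d^2$. Pairs of its own points contribute exactly the energy of the child's movie. Pairs with one old point contribute at most $w\cdot d^2/(d/4)\le8dL$.

\emph{Step 3.} Move the new points as $f_\lambda(1),\dots,f_\lambda(d)$, with $\lambda$ increasing from $\varepsilon$ to $1$. The length is at most $d^2$. Pairs of new points contribute
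\[ \binom d2\log\frac1\varepsilon\le\Big(2+2\log\frac1\eta\Big)L'^2 . \]
The $a$th new point moves monotonically along the real axis by at most $d$, and stays at distance at least $\mu_a=\min(a,d+1-a)$ from the old points. So pairs with one old point contribute at most
\[ w\sum_{a=1}^d\log\Big(1+\frac d{\mu_a}\Big)\le2w\log\binom{2d}d\le CdL . \]

All these motions stay in $|z|\le2L$. The numbers $d$ of a stage add up to at most $L$. So the total length is at most a constant times $L^2$, and this constant does not depend on $\Lambda$; we take it as $\Lambda$. The energy of the stage exceeds the sum of the energies of its children by at most $CL^2+C\sum L'^2$, where the sum is over the children. Adding this up over the tree gives the bound.
\end{proof}

\section{Proof of Lemma 3}
\setcounter{Lemma}{3}\setcounter{SubLemma}{0}

\subsection{A reduction to SubLemmas}
Write $M=M_V(N)$ and $W=\sum_jW_j$, with $W$ zero in degrees above $m$. In this section
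\[ r=\epsilon m/N, \]
where $\epsilon\le1$ is a small absolute constant. Thus $mr\le\epsilon/20$.

Let $D$ be a chord diagram of degree $j$, with $1\le j\le m$. Number its chord ends $1,\dots,2j$ so that the chords are $\{1,2\},\{3,4\},\dots$. Consider the permutation that takes each end to the next one on its circle. Let $\beta$ be an upward braid on $2j$ strands that induces it and has fewer than $2m^2$ crossings. Put $q=4j$. Draw the closure of $\beta$ as $2j$ nested cups, then $\beta$ on the left half of the $q$ strands, then $2j$ nested caps. Add a distant unknot for each circle of $D$ without chords, and number the components as in $D$. For a pure braid $\gamma$ on $q$ strands, let $K(\gamma)$ be the link obtained by inserting $\gamma$ just below $\beta$.

Apply (Z2), returning to the left bracketing after each cup, cap and crossing. Label the strands by their positions at the level of $\gamma$. Every factor is then an element of $\cH_q$ of the form $\exp(\pm t_{ab}/2)$ or $\Phi(t_{Pa},t_{ab})^{\pm1}$, where $a$ and $b$ are single strands. Call these factors \emph{elementary}. Since $qr\le\epsilon/5$, SubLemma~\ref{assoc} shows that for small $\epsilon$,
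\begin{equation}\label{elem}
\|F^{\pm1}\|_r\le e^r\qquad\text{for every elementary }F.
\end{equation}
The factors coming from $\gamma$ define a homomorphism $\gamma\mapsto I(\gamma)$ into the units of $\cH_q$, and
\begin{equation}\label{closure}
Z(K(\gamma))=\nub\cl\big(\Psi\,I(\gamma)\,\Psi'\big).
\end{equation}
Here $\cl$ is the linear map that places a horizontal diagram on the circles, so that $\cl(t_{12}t_{34}\cdots t_{2j-1,2j})=D$. The elements $\Psi$ and $\Psi'$ together consist of at most $10m^2$ elementary factors, and $\nub$ consists of at most $2m$ copies of $\nu$. None of these depends on $\gamma$.

Let $A_{ab}=\alpha\sigma_a^2\alpha^{-1}$, for $a<b$, be the standard generators of the pure braid group; the braid $\alpha$ has fewer than $q$ crossings. For a word $u=(A_1,\dots,A_l)$ in these generators, write $|u|=l$ and
\[ [u]=(A_1-1)\cdots(A_l-1). \]
Extend $I(\cdot)$ and $V(K(\cdot))$ linearly to the group ring.

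\begin{SubLemma}\label{invert}
Every $x\in\cH_q$ agrees in degrees at most $m$ with a sum $\sum_{|u|\le m}c_uI([u])$ in which $\sum_u|c_u|(r/2)^{|u|}\le\|x\|_r$.
\end{SubLemma}

\begin{SubLemma}\label{markov}
If $|u|\le m$, then $|V(K([u]))|\le4^m(5m/N)^{|u|}M$.
\end{SubLemma}

Apply SubLemma~\ref{invert} to $x=\Psi^{-1}t_{12}t_{34}\cdots t_{2j-1,2j}\Psi'^{-1}$. By \eqref{elem} we have $\|x\|_r\le e^{10m^2r}r^j\le e^mr^j$. Since $5m/N=(10/\epsilon)(r/2)$, equation \eqref{closure} and SubLemma~\ref{markov} give
\[ |W(\nub D)|=\Big|\sum_uc_uV(K([u]))\Big|\le(40/\epsilon)^me^mr^jM=C^mr^jM . \]
It remains to remove $\nub$. Put $\omega=\max_{i\le m}r^{-i}\|W_i\|$, so that $|W(y)|\le\omega\|y\|_r$ for all $y$. By \eqref{nu},
\[ \|\nub D-D\|_r\le(e^{2mr}-1)r^j\le r^j/2 . \]
Hence $r^{-j}|W(D)|\le C^mM+\omega/2$. This holds for $j=0$ too, since $W_0$ is the value of $V$ on the unlink. Taking the maximum over $D$ gives $\omega\le2C^mM$. Finally, $r^j\le m^j/N^j\le e^mj!/N^j$. \qed

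\subsection{Proofs of the SubLemmas}

\begin{proof}[Proof of SubLemma~\ref{invert}]
By (Z2) we have
\begin{equation}\label{conj}
I(A_{ab})=g\,e^{t_{ab}}g^{-1},
\end{equation}
where $g$ is a product of at most $3q$ elementary factors. So $I(A_{ab})-1=t_{ab}+G_{ab}$, where $G_{ab}$ has only terms of degree at least $2$. By \eqref{elem}, for small $\epsilon$,
\[ \|G_{ab}\|_r\le e^{6qr}(e^r-1)-r\le r/2 . \]
Discard all degrees above $m$, and write $x$ and the $G_{ab}$ as noncommutative polynomials in the $t$'s in a way that attains their norms.

Consider the free algebra on letters $y_{ab}$, modulo words of length above $m$. Give it the $\ell^1$ norm in which a word of length $l$ has weight $(r/2)^l$; this norm is submultiplicative. Let $\theta$ be the homomorphism with $\theta(y_{ab})=I(A_{ab})-1$. Define
\[ T^{(0)}_{ab}=0,\qquad T^{(i+1)}_{ab}=y_{ab}-G_{ab}\big(T^{(i)}\big). \]
By induction, each $T^{(i)}_{ab}$ has norm at most $r/2+r/2=r$. Also by induction, $\theta(T^{(i)}_{ab})$ agrees with $t_{ab}$ in degrees at most $i$, because $G_{ab}$ has no constant or linear terms. So $x(T^{(m)})$ has norm at most $\|x\|_r$, and $\theta$ maps it to $x$. Its coefficients are the required $c_u$.
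\end{proof}

\begin{proof}[Proof of SubLemma~\ref{markov}]
Let $u=(A_1,\dots,A_l)$. By \eqref{closure} and \eqref{conj},
\[ p(x_1,\dots,x_l)=V\big(K(A_1^{x_1}\cdots A_l^{x_l})\big) \]
is a polynomial of total degree at most $m$. The quantity to be bounded is the iterated forward difference $\Delta_1\cdots\Delta_l\,p(0)$.

Put $h=\lfloor N/(4m)\rfloor\ge N/(5m)$. Let $\kappa=(\kappa_1,\dots,\kappa_l)$ be a vector of non-negative integers with sum at most $m$. Write each power $A_{ab}^{x}$ as $\alpha\sigma_a^{2x}\alpha^{-1}$. Then the link defining $p(h\kappa)$ has at most
\[ 2m^2+2ql+2hm\le10m^2+N/2\le N \]
crossings, so $|p(h\kappa)|\le M$. Newton's interpolation formula now gives
\[ p(x)=\sum_\kappa p_\kappa\prod_{i=1}^l\binom{x_i/h}{\kappa_i},\qquad|p_\kappa|\le2^mM. \]
Taking differences at $0$ kills every term in which some $\kappa_i$ is zero. In each of the remaining $\binom ml\le2^m$ terms, the product becomes $\prod_i\binom{1/h}{\kappa_i}$, which has modulus at most $h^{-l}$.
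\end{proof}

\section{Sharpness}\label{secsharp}

We verify the three statements of Remark~\ref{sharp}.

(a) Let $p=\lfloor m/3\rfloor$ be large. By \cite{Bo} there are an absolute constant $\xi>0$ and a simple cubic graph $G$ on $2p$ vertices in which every set $A$ of at most $p$ vertices has at least $\xi|A|$ outgoing edges. On links whose components are indexed by the vertices of $G$, let
\[ V=\prod_{\{a,b\}\text{ an edge of }G}\lk_{ab}. \]
This is a nonzero invariant of type $3p\le m$.

Suppose that $V(K)\ne0$ and that $K$ has a projection with $n$ crossings. For each edge $\{a,b\}$, mark one crossing between components $a$ and $b$. Order all the crossings as in SubLemma~\ref{order}, and cut the order so that each side has at least $\lfloor3p/2\rfloor$ marked crossings. Let $A$ and $B$ be the sets of components whose crossings all lie on the first side and on the second side, and let $S$ be the set of the remaining components. Each member of $S$ contains an edge of the cut, so $|S|\le C\sqrt n$.

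Each of $A\cup S$ and $B\cup S$ spans at least $\lfloor3p/2\rfloor$ edges of $G$, and so has at least $p$ elements. Hence $p-|S|\le|A|\le p$. No edge of $G$ joins $A$ to $B$, so $3|S|\ge\xi(p-|S|)$. It follows that $|S|\ge cp$, and $n>cm^2$.

(b) Let $m=2l$, and let $T_l(x)=2^{l-1}x^l+\cdots$ be the Chebyshev polynomial. The knot invariant $V=T_l(8v_2/N^2)$ has type $m$, and $M_V(N)\le1$ by \cite{PV}. For odd $n$, the $(2,n)$ torus knot has $v_2=(n^2-1)/8$. Therefore
\[ \limsup_{n\to\infty}\,(N/n)^mM_V(n)\ge2^{m/2-1}. \]

(c) On two circles, let $W_j(D)=1$ if every chord of $D$ joins the two circles, and let $W_j(D)=0$ otherwise. This is a weight system with $\|W_j\|=1$ and $W_j\circ Z_j=\lk^j/j!$. For even $n$, the $(2,n)$ torus link has $n$ crossings and linking number $n/2$. \qed

\end{document}
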